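\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ha}{\mathcal{H}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem*{Nota}{Notation}

\title{Dimensions of harmonic measure on non-autonomous Cantor sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Batakis and Havard proved that the Hausdorff and packing dimensions of harmonic measure on the limit set of a non-autonomous conformal iterated function system satisfy a formula of Manning's type and depend continuously on the system. We give a short proof of both results. Harnack's inequality on one curve shows that entropies and Lyapunov sums are additive up to a bounded error. Continuity is then a question about cylinders of fixed length, which is settled by the fact that harmonic measure minimizes energy. No capacity estimate is needed, and the proof gives a modulus of continuity.
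\end{abstract}

\section{Introduction and statement of results}

This article concerns planar Cantor sets built from conformal contractions that may change at each generation. Its purpose is to give a simple proof that the dimensions of their harmonic measure vary continuously with the contractions.

Harmonic measure in the plane has Hausdorff dimension at most $1$, by the theorems of Makarov \cite{Ma} and Jones and Wolff \cite{JW}. On self-similar Cantor sets its dimension can be studied by ergodic theory, as was done by Carleson \cite{Ca} and by Makarov and Volberg \cite{MV}. When the construction changes with the generation, there is no longer a single dynamical system to work with. Batakis proved continuity of the dimension for four-corner Cantor sets, first at self-similar parameters \cite{Ba1} and then at all parameters \cite{Ba2}. The general conformal case, for both Hausdorff and packing dimension, is due to Batakis and Havard \cite{BH}.

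The setting is the following (see also \cite{RU}). Fix a Jordan domain $U$, a domain $V\supset\overline U$, a compact set $Q\subset U$ and a number $\eta>0$. We call $(U,V,Q,\eta)$ the \emph{data}. Let $\A_1,\A_2,\dots$ be disjoint, finite, non-empty alphabets. A \emph{system} $\Psi$ on $U$ assigns to each letter $a$ a map $\psi_a$, subject to three conditions.
\begin{enumerate}
\item \emph{Conformality:} $\psi_a$ is holomorphic and injective on $V$.
\item \emph{Separation:} for each $n$, the sets $\psi_a(V)$, $a\in\A_n$, are disjoint subsets of $Q$.
\item \emph{Bounded contraction:} $\sup_U|\psi_a'|\ge\eta$.
\end{enumerate}
The systems of \cite{BH} are of this kind, with $V\supset(1+\eta)U$ and $Q=(1-\eta)\overline U$. There $U$ is normalized to be the unit disc, and an upper bound on $|\psi_a'|$ is also imposed. We need neither.

\begin{Nota}
A word is a string $X=a_{k+1}\cdots a_{k+n}$ with $a_j\in\A_j$. Its length is $|X|=n$, and $\psi_X=\psi_{a_{k+1}}\circ\cdots\circ\psi_{a_{k+n}}$. Constants, including those implicit in $O(\cdot)$ and $\asymp$, depend only on the data. The constant $C$ may change from line to line.
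\end{Nota}

\begin{Def}
For $k\ge0$ put
$$\X_k=\bigcap_{n\ge1}\ \bigcup_{X\in\A_{k+1}\times\cdots\times\A_{k+n}}\psi_X(U).$$
The limit set of $\Psi$ is $\X=\X_0$.
\end{Def}

Let $\omega$ be the harmonic measure of $\hat\C\setminus\X$ at $\infty$. For it to be defined, $\X$ must be non-polar. This is understood for every limit set below, and it is automatic when each alphabet has at least two letters (Section \ref{size}). The numbers $HD(\omega)$ and $PD(\omega)$ are the infima of the Hausdorff and packing dimensions of Borel sets of full measure. For two systems on $U$ with the same alphabets, put
$$d(\Psi,\tilde\Psi)=\sup_a\,\sup_U|\psi_a-\tilde\psi_a|.$$
The first statement contains \cite[Theorem 1.3]{BH}. It does not require the two systems to have the same $V$, $Q$ or $\eta$.

\begin{Th}\label{continuity}
Let $\Psi$ be a system on $U$. There are $C,\delta_0>0$, depending only on its data, with the following property. If $\tilde\Psi$ is a system on $U$ with the same alphabets and with harmonic measure $\tilde\omega$, and if $d(\Psi,\tilde\Psi)\le\delta\le\delta_0$ with $\delta>0$, then
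$$|HD(\omega)-HD(\tilde\omega)|+|PD(\omega)-PD(\tilde\omega)|\le\frac{C}{\log(1/\delta)}.$$
In particular, both dimensions converge along any sequence of systems converging to $\Psi$.
\end{Th}

The second statement is \cite[Theorem 1.4]{BH}. A word $X=a_1\cdots a_n$ also denotes the cylinder $\X\cap\psi_X(U)$, and $T_n$ is the map equal to $\psi_X^{-1}$ on each $\psi_X(U)$. Let $X_n(x)$ be the cylinder of length $n$ containing $x$, and put
\begin{align*}
H_{\omega,n}&=-\frac1n\sum_{|X|=n}\omega(X)\log\omega(X), & h_{\omega,n}(x)&=-\frac1n\log\omega(X_n(x)),\\
\chi_{\omega,n}&=\frac1n\sum_{|X|=n}\omega(X)\log\sup_X|T_n'|, & \chi_n(x)&=\frac1n\log|T_n'(x)|.
\end{align*}

\begin{Th}\label{formula}
For $\omega$-almost every $x$,
$$HD(\omega)=\liminf_n\frac{H_{\omega,n}}{\chi_{\omega,n}}=\liminf_n\frac{h_{\omega,n}(x)}{\chi_n(x)},\qquad
PD(\omega)=\limsup_n\frac{H_{\omega,n}}{\chi_{\omega,n}}=\limsup_n\frac{h_{\omega,n}(x)}{\chi_n(x)}.$$
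\end{Th}

The proof in \cite{BH} shows that the conditional measures of $\omega$ forget the distant past (``asymptotic siblings invariance''), and that they are stable under perturbation, uniformly in the generation. It uses the nested annuli lemma of \cite{Ca,MV}, a lower bound for capacities, localization of harmonic measure and a boundary H\"older estimate. We use none of these. Instead we observe that every conditional measure of $\omega$ contains a fixed fraction of the harmonic measure of the corresponding $\X_k$, and that \emph{the remainder is a measure of the same kind}. A one-step recursion then gives additivity up to $O(1)$. The perturbation is treated by comparing two energies.

Several ingredients come from earlier work. The cone of harmonic functions in Section \ref{split}, and the comparison of their Riesz measures by Harnack's inequality, appear for similitudes in Batakis and Zdunik \cite[Section 6]{BZ}, who refer to \cite{MV} and to work of Zdunik (see \cite{Zd}). Splitting off a common part of several measures is Doeblin's classical device. The plan of contracting the oscillation of conditional entropies, using a martingale and cutting into blocks is that of \cite{Ba2} and \cite{BH}. The modulus in Theorem \ref{continuity} is not claimed to be sharp: for four-corner sets, Lipschitz continuity is stated without proof in \cite{Ba2}.

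\section{Measures on the symbolic space}\label{symbolic}

In this section there is no geometry. Suppose that each alphabet has at most $N$ letters, with $N\ge2$, and let $\K_k=\prod_{n>k}\A_n$. Words beginning in $\A_{k+1}$ are identified with cylinders of $\K_k$. Suppose also that each word $X$ has a size $r_X>0$, with $r_\emptyset=1$ and
\begin{equation}\label{mult}
r_{XY}\asymp r_Xr_Y,\qquad r_a\asymp1\ \text{ for every letter }a.
\end{equation}
If $\mu$ is a probability measure on $\K_k$ and $\mu(X)>0$, then $\mu^X(Y)=\mu(XY)/\mu(X)$ defines a probability measure on $\K_{k+|X|}$. Cylinders of measure zero are omitted from all sums. Constants in this section depend on $N$, on the constants in \eqref{mult} and on the number $c$ below.

\subsection{The splitting property}

\begin{Def}
A sequence of probability measures $\omega_k$ on $\K_k$, $k\ge0$, splits with constant $c\in(0,1)$ if there are sets $\M_k\ni\omega_k$ of probability measures on $\K_k$ such that, whenever $\mu\in\M_k$, $a\in\A_{k+1}$ and $\mu(a)>0$,
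\begin{equation}\label{splitting}
\mu^a\in\M_{k+1}\qquad\text{and}\qquad\mu^a=c\,\omega_{k+1}+(1-c)\mu'\ \text{ for some }\mu'\in\M_{k+1}.
\end{equation}
\end{Def}

We treat the entropy and the Lyapunov sum
$$H_n(\mu)=-\sum_{|X|=n}\mu(X)\log\mu(X),\qquad L_n(\mu)=-\sum_{|X|=n}\mu(X)\log r_X$$
together. Let $F_n(\mu)=\sum_{|X|=n}\mu(X)s_\mu(X)$ be either of them, so that $s_\mu(X)$ is $-\log\mu(X)$ or $-\log r_X$. In both cases $F_n(\mu)=O(n)$ and
\begin{gather}
s_\mu(XY)=s_\mu(X)+s_{\mu^X}(Y)+O(1),\label{cocycle}\\
F_n\bigl(c\mu+(1-c)\nu\bigr)=cF_n(\mu)+(1-c)F_n(\nu)+O(1).\label{affine}
\end{gather}
In \eqref{affine} the error is $0$ for $L_n$ and lies in $[0,\log2]$ for $H_n$. Averaging \eqref{cocycle} gives
\begin{equation}\label{chain}
F_{j+n}(\mu)=F_j(\mu)+\sum_{|X|=j}\mu(X)F_n(\mu^X)+O(1).
\end{equation}

\begin{Prop}\label{additive}
Suppose that $(\omega_k)$ splits, and write $\omega=\omega_0$. For all $j,n\ge0$,
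\begin{align}
F_n(\mu)&=F_n(\omega_j)+O(1)\qquad\text{for every }\mu\in\M_j,\label{osc}\\
F_{j+n}(\omega)&=F_j(\omega)+F_n(\omega_j)+O(1).\label{add}
\end{align}
\end{Prop}

\begin{proof}
Let $\alpha_n$ be the supremum over $k$ of the oscillation of $F_n$ on $\M_k$. Thus $\alpha_0=0$. For $\mu\in\M_k$, formulas \eqref{chain} with $j=1$, \eqref{splitting} and \eqref{affine} give
$$F_{n+1}(\mu)=cF_n(\omega_{k+1})+(1-c)\sum_a\mu(a)F_n(\mu'_a)+O(1),\qquad\mu'_a\in\M_{k+1}.$$
The first term does not depend on $\mu$. Hence $\alpha_{n+1}\le(1-c)\alpha_n+C$, so that $\alpha_n\le C/c$. This is \eqref{osc}. Since $\omega^X\in\M_{|X|}$, inserting \eqref{osc} in \eqref{chain} gives \eqref{add}.
\end{proof}

\subsection{Almost sure behaviour}

\begin{Prop}\label{lln}
Suppose that $(\omega_k)$ splits, and let $S_n(x)=s_\omega(X_n(x))$. Then $S_n=F_n(\omega)+o(n)$ $\omega$-almost surely.
\end{Prop}

\begin{proof}
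Fix $n$ and consider the martingale $M_j=\E_\omega[S_n\mid X_j]-F_n(\omega)$, $0\le j\le n$, which starts at $0$. By \eqref{cocycle}, and then by \eqref{osc} and \eqref{add},
$$M_j=S_j+F_{n-j}(\omega^{X_j})-F_n(\omega)+O(1)=S_j-F_j(\omega)+O(1).$$
Therefore $M_{j+1}-M_j=s_\mu(a)+O(1)$, where $\mu=\omega^{X_j}$ and $a$ is the next letter. Now $\sum_a\mu(a)s_\mu(a)^2\le C$, by \eqref{mult} in one case and because $t\log^2t\le1$ on $(0,1]$ in the other. Martingale increments are orthogonal, so $\E_\omega M_n^2\le Cn$. For large $n$, Doob's maximal inequality gives
$$\omega\Bigl\{\max_{j\le n}|S_j-F_j(\omega)|\ge2n^{2/3}\Bigr\}\le\omega\Bigl\{\max_{j\le n}|M_j|\ge n^{2/3}\Bigr\}\le Cn^{-1/3}.$$
Apply the Borel--Cantelli lemma along the powers of $2$.
\end{proof}

\section{Harmonic measure of the limit set}

\subsection{Controlling the size of cylinders}\label{size}

Put $r_X=\sup_U|\psi_X'|$. Every $\psi_X$ is univalent on $V$, so Koebe's distortion theorem gives
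\begin{equation}\label{koebe}
|\psi_X(z)-\psi_X(w)|\asymp r_X|z-w|\qquad(z,w\in\overline U).
\end{equation}
In particular $|\psi_X'|\asymp r_X$ on $U$, and \eqref{mult} follows from the chain rule and conditions 2 and 3. Each $\psi_a$ maps $U$ into $Q$, so by the Schwarz lemma it contracts the hyperbolic metric of $U$ by a fixed factor $\theta<1$. Thus
\begin{equation}\label{decay}
r_X\le C\theta^{|X|}.
\end{equation}
Since $Q$ lies at a positive distance from $\partial U$, \eqref{koebe} also gives
\begin{equation}\label{balls}
B(x,r_X/C)\subset\psi_X(U)\subset B(x,Cr_X)\qquad(x\in\psi_X(Q)).
\end{equation}
Comparing areas, we see that the alphabets have at most $N$ letters, where $N\ge2$ depends only on the data.

The compact set $\X_k\subset Q$ is coded by $\K_k$, and we identify the two. The cylinder $X$ of $\X_k$ is $\X_k\cap\psi_X(V)=\psi_X(\X_{k+|X|})$. So $\X$ is a finite union of conformal copies of $\X_k$, and $\X_k$ is non-polar. It is the limit set of a system with the same data. We write $\omega_k$ for its harmonic measure.

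We normalize the logarithmic kernel so that it is at least $1$ on $U\times U$:
$$\kappa(x,y)=\log\frac{e\diam U}{|x-y|},\qquad I(\mu,\nu)=\iint\kappa\,d\mu\,d\nu,\qquad I(\mu)=I(\mu,\mu).$$
If $X$ is the longest common prefix of two distinct points $x,y\in\X_k$, then \eqref{balls} and \eqref{mult} give $|x-y|\asymp r_X$. With \eqref{decay} we obtain
\begin{equation}\label{kernel}
|x-y|\asymp r_X\qquad\text{and}\qquad\kappa(x,y)\asymp1+|X|.
\end{equation}
If each alphabet has at least two letters, the uniform measure on $\X$ has energy at most $C\sum_n(1+n)2^{-n}$, so $\X$ is non-polar.

\subsection{Splitting harmonic measure}\label{split}

We use the following classical facts. ``Quasi-everywhere'' (q.e.) means outside a polar set.
\begin{itemize}
\item[(P1)] The measure $\omega_k$ minimizes $I$ among probability measures on $\X_k$. The function $G_k=I(\omega_k)-\int\kappa(\cdot,y)\,d\omega_k(y)$ is non-negative and subharmonic on $\C$, is positive and harmonic off $\X_k$, and vanishes q.e.\ on $\X_k$. One has $\Delta G_k=2\pi\omega_k$. Measures of finite energy do not charge polar sets \cite[Chapters 3 and 4]{Ra}.
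\item[(P2)] A bounded harmonic function on a bounded domain is non-negative if its lower limit is non-negative at quasi-every boundary point \cite[Section 3.6]{Ra}.
\item[(P3)] For every polar $F_\sigma$ set there is a subharmonic function $w\not\equiv-\infty$ on $\C$ equal to $-\infty$ on that set \cite[Section 3.5]{Ra}.
\item[(P4)] The form $I$ is non-negative on compactly supported signed measures of total mass zero and finite energy \cite[Lemma I.1.8]{ST}. So it satisfies the Cauchy--Schwarz inequality on them.
\end{itemize}

Let $\Ha_k$ be the cone of bounded non-negative harmonic functions on $U\setminus\X_k$ that tend to $0$ q.e.\ on $\X_k$. We extend them by $0$ on $\X_k$.

\begin{Lemma}\label{riesz}
If $u\in\Ha_k$, then $\Delta u$ is a non-negative measure on $\X_k$.
\end{Lemma}

\begin{proof}
Apply (P3) to the set of points of $\X_k$ at which $u$ does not tend to $0$, and subtract a constant so that $w\le0$ on $U$. For $\varepsilon>0$, the function $u_\varepsilon=\max(u+\varepsilon w,0)$ is subharmonic off $\X_k$, is non-negative, and vanishes continuously at every point of $\X_k$. It is therefore subharmonic on $U$. Since $|u_\varepsilon-u|\le\varepsilon|w|$ and $w$ is integrable on $U$, letting $\varepsilon\to0$ gives $\Delta u\ge0$.
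\end{proof}

\begin{Prop}\label{doeblin}
The sequence $(\omega_k)$ splits, with a constant depending only on the data.
\end{Prop}

\begin{proof}
Let $\M_k$ be the set of probability measures of the form $\Delta u/2\pi$ with $u\in\Ha_k$. By (P1) and upper semicontinuity of $G_k$, it contains $\omega_k$. Let $\mu=\Delta u/2\pi\in\M_k$ and $\mu(a)>0$, and put
$$v=\frac{u\circ\psi_a}{\mu(a)},\qquad G=G_{k+1}.$$
Then $v\in\Ha_{k+1}$, and $\Delta v=2\pi\mu^a$ by conformal invariance. So $\mu^a\in\M_{k+1}$.

Both $v$ and $G$ are non-negative and harmonic on $V\setminus Q$, an open set containing the curve $\partial U$. By Harnack's inequality there is a constant $c\in(0,1)$ such that
$$cM\,G\le v\le MG\quad\text{on }\partial U,\qquad\text{where }M=\max_{\partial U}v/G.$$
By (P2) these inequalities hold in $U\setminus\X_{k+1}$. Hence $MG-v\in\Ha_{k+1}$, and Lemma \ref{riesz} shows that the total mass $M-1$ of $\Delta(MG-v)/2\pi$ is non-negative. It follows that $v-cG\in\Ha_{k+1}$. By Lemma \ref{riesz} again, $(\mu^a-c\,\omega_{k+1})/(1-c)$ belongs to $\M_{k+1}$.
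\end{proof}

\subsection{Controlling distances under perturbation}

In this subsection and the next, $\Psi$ and $\tilde\Psi$ have the same data and the same alphabets, and $d(\Psi,\tilde\Psi)\le\delta\le1$. A tilde marks the objects attached to $\tilde\Psi$. Through the coding, $\kappa$ and $\tilde\kappa$ are two kernels on $\K_0$, and $\omega$ and $\tilde\omega$ are two measures on $\K_0$.

\begin{Lemma}\label{distances}
For every word $X$ we have $|\log r_X-\log\tilde r_X|\le C(1+\delta|X|)$. Off the diagonal, $|\kappa-\tilde\kappa|\le C\delta\min(\kappa,\tilde\kappa)$.
\end{Lemma}

\begin{proof}
For a code $x=(a_1,a_2,\dots)$, let $x_j\in\X_j$ and $\tilde x_j\in\tilde\X_j$ be the points with code $(a_{j+1},a_{j+2},\dots)$. The points $\psi_{a_1\cdots a_n}(\tilde x_n)$ start at $\tilde x_0$ and converge to $x_0$. By \eqref{koebe} and \eqref{decay}, the $n$-th step has length at most $C\theta^n\delta$. So $|x_0-\tilde x_0|\le C\delta$, and in the same way $|x_j-\tilde x_j|\le C\delta$ for all $j$.

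Fix a smooth Jordan curve $\Gamma\subset U$ surrounding $Q$. For $z,w\in Q$, the difference quotient
$$\psi_a[z,w]=\frac{\psi_a(z)-\psi_a(w)}{z-w}=\frac1{2\pi i}\int_\Gamma\frac{\psi_a(\zeta)\,d\zeta}{(\zeta-z)(\zeta-w)}$$
has modulus $\asymp1$, by \eqref{koebe}. The integral shows that it changes by $O(\delta)$ when $\psi_a$, $z$ and $w$ each change by $O(\delta)$. If $x$ and $y$ have longest common prefix $X=a_1\cdots a_n$, then
$$x_0-y_0=(x_n-y_n)\prod_{j=1}^n\psi_{a_j}[x_j,y_j],$$
and $|x_n-y_n|\asymp1$ by \eqref{kernel}. On passing to $\tilde\Psi$, the logarithm of the modulus of each of these $n+1$ factors changes by $O(\delta)$. With \eqref{kernel}, this proves the second assertion. The first follows in the same way from $r_X\asymp|\psi_X'(x_n)|=\prod_{j=1}^n|\psi_{a_j}[x_j,x_j]|$, which holds for every word $X=a_1\cdots a_n$ and every $x\in X$. Words starting at a later generation are treated identically.
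\end{proof}

\subsection{Controlling harmonic measure under perturbation}

\begin{Prop}\label{stability}
For every $k\ge0$ and every cylinder $Y$ of $\K_k$ of length $p\ge1$,
$$|\omega_k(Y)-\tilde\omega_k(Y)|^2\le Cp\sqrt\delta.$$
\end{Prop}

\begin{proof}
We may assume that $k=0$. Regard $\sigma=\tilde\omega-\omega$ as a signed measure on $\X$. By (P1), every signed measure $\rho$ on $\X$ of finite energy and total mass $m$ satisfies $I(\rho,\omega)=mI(\omega)$. With (P4) this gives
\begin{equation}\label{pyth}
I(\rho)=I(\rho-m\omega)+m^2I(\omega)\ge m^2I(\omega).
\end{equation}
Since $\tilde\omega$ minimizes $\tilde I$, Lemma \ref{distances} gives
$$I(\tilde\omega)\le(1+C\delta)\tilde I(\tilde\omega)\le(1+C\delta)\tilde I(\omega)\le(1+C\delta)^2I(\omega).$$
Taking $\rho=\tilde\omega$ in \eqref{pyth}, we get $I(\sigma)\le C\delta I(\omega)$. We now bound $\sigma(Y)$ in two ways.

First, fix $\phi\in C_c^\infty(U)$ with $\phi=1$ on $Q$. The function $\phi_Y=\phi\circ\psi_Y^{-1}$, extended by $0$, coincides on $\X$ with the indicator of $Y$. It is the potential of the measure $\tau=-\Delta\phi_Y/2\pi$, which has mass zero and energy $\frac1{2\pi}\int|\nabla\phi_Y|^2=\frac1{2\pi}\int|\nabla\phi|^2$. By (P4),
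\begin{equation}\label{first}
\sigma(Y)^2=I(\sigma,\tau)^2\le I(\sigma)I(\tau)\le C\delta I(\omega).
\end{equation}

Second, $\kappa\le Cp$ between distinct cylinders of length $p$, by \eqref{kernel}. Applying \eqref{pyth} to the restriction of $\sigma$ to each such cylinder, we get
$$I(\sigma)\ge\sum_{|Z|=p}I(\sigma|_Z)-Cp\ge\sigma(Y)^2I(\omega)-Cp.$$
Hence
\begin{equation}\label{second}
\sigma(Y)^2\le C\delta+Cp/I(\omega).
\end{equation}
Use \eqref{first} if $I(\omega)\le\delta^{-1/2}$, and \eqref{second} otherwise.
\end{proof}

\subsection{Proofs of the theorems}

By Proposition \ref{doeblin}, the results of Section \ref{symbolic} apply to harmonic measure. By \eqref{mult} and \eqref{decay},
\begin{equation}\label{linear}
0\le H_n(\omega)\le Cn\qquad\text{and}\qquad L_n(\omega)\asymp n\quad\text{for large }n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{formula}]
We have $nH_{\omega,n}=H_n(\omega)$, and by bounded distortion
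$$n\chi_{\omega,n}=L_n(\omega)+O(1),\qquad n\chi_n(x)=-\log r_{X_n(x)}+O(1).$$
Proposition \ref{lln}, applied to $H$ and to $L$, and \eqref{linear} show that
$$\frac{h_{\omega,n}(x)}{\chi_n(x)}-\frac{H_{\omega,n}}{\chi_{\omega,n}}\longrightarrow0\qquad\omega\text{-almost surely.}$$
The sizes $r_{X_n(x)}$ tend to $0$ and consecutive ones are comparable. So by \eqref{balls}, the lower and upper limits of $h_{\omega,n}(x)/\chi_n(x)$ are those of $\log\omega(B(x,r))/\log r$ as $r\to0$. For any probability measure on $\C$, the essential suprema of these lower and upper local dimensions are $HD$ and $PD$ respectively \cite[Section 10.1]{Fa}. Here both local dimensions are almost surely constant, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{continuity}]
We first arrange that the two systems have the same data. Choose a Jordan domain $U'$ with $Q\subset U'\Subset U$ and a compact neighbourhood $Q'\subset U'$ of $Q$. If $\delta_0$ is small, then $\tilde\psi_a(U)\subset Q'$, and by \eqref{koebe} and Cauchy's estimate $|\psi_a'|$ and $|\tilde\psi_a'|$ are at least some fixed $\eta'>0$ on $U'$. So both systems have data $(U',U,Q',\eta')$, and their limit sets are unchanged. We work with these data.

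Assume that $\delta_0\le N^{-9}$, and let $p\ge1$ be the largest integer with $\delta\le N^{-9p}$. By Proposition \ref{stability}, the measures $\omega_k$ and $\tilde\omega_k$ differ by at most $\varepsilon=C\sqrt p\,N^{-9p/4}$ on each of the at most $N^p$ cylinders of length $p$. Using $|t\log t-s\log s|\le|t-s|^{1/2}$ on $[0,1]$, and Lemma \ref{distances}, we obtain for every $k$
\begin{align*}
|H_p(\omega_k)-H_p(\tilde\omega_k)|&\le N^p\sqrt\varepsilon\le C,\\
|L_p(\omega_k)-\tilde L_p(\tilde\omega_k)|&\le CpN^p\varepsilon+C(1+\delta p)\le C.
\end{align*}
On the other hand, iterating \eqref{add} gives, for $F=H$ and for $F=L$,
$$F_n(\omega)=\sum_{0\le i<\lfloor n/p\rfloor}F_p(\omega_{ip})+O(n/p+p),$$
and the same holds for $\tilde\Psi$. Therefore
$$|H_n(\omega)-H_n(\tilde\omega)|+|L_n(\omega)-\tilde L_n(\tilde\omega)|\le C(n/p+p).$$
By \eqref{linear},
$$\limsup_n\left|\frac{H_n(\omega)}{L_n(\omega)}-\frac{H_n(\tilde\omega)}{\tilde L_n(\tilde\omega)}\right|\le\frac Cp\le\frac{C'}{\log(1/\delta)}.$$
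By Theorem \ref{formula}, the lower and upper limits of these two quotients are the Hausdorff and packing dimensions of $\omega$ and $\tilde\omega$.
\end{proof}

\end{document}
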